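\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcounter{intro}
\renewcommand{\theintro}{\Alph{intro}}
\newtheorem{introthm}[intro]{Theorem}
\newtheorem{introcor}[intro]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{chunk}[theorem]{}

\newcommand{\ges}{\geqslant}
\newcommand{\les}{\leqslant}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\del}{\partial}
\newcommand{\lol}{\ell\ell}
\renewcommand{\H}{\operatorname{H}}
\DeclareMathOperator{\hann}{hann}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\rank}{rank}
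\DeclareMathOperator{\Kos}{Kos}

\title[Hilbert functions and finite free complexes]{Hilbert functions and annihilators of finite free complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Length Conjecture for cyclic modules and Lech's problem on Hilbert functions of flat extensions would both follow from one inequality, a Hilbert function form of the New Intersection Theorem. We show that this inequality is false, even up to a constant and even for commutative dg algebras. Over every field there are local rings $(R,\m)$ with $\m^3=0$ and $\ell(\m^2)/\ell(R/\m^2)$ arbitrarily large that carry a finite free commutative dg algebra of length five with zeroth homology $R/\m^2$. For complexes, the least length at which such unbounded failure occurs is three in characteristic zero and two in positive characteristic. For Koszul complexes of flat algebras the failure is bounded, so the examples do not settle Lech's problem.
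\end{abstract}

\maketitle

\section*{Introduction}

This article asks whether, among the finite free complexes of a given length over a local ring, the Koszul complexes are the smallest. Two conjectures say so when the length is the dimension of the ring. The Loewy Length Conjecture of Corso, Huneke, Polini and Ulrich measures size by Loewy length; KC and Pollitz~\cite{KP} proved it for strict Cohen-Macaulay rings with infinite residue field. The Length Conjecture of Iyengar, Ma and Walker~\cite{IMW} measures it by length. The version of the latter for Dutta multiplicities was recently proved over complete domains of positive characteristic, along with Lech's conjecture on multiplicities~\cite{OAI}.

A finer measure is the Hilbert series $H_R(t)$ of a local ring $(R,\m)$. For a flat local map $R\to S$ with artinian closed fiber, Lech~\cite{Lech} asked whether there is a coefficientwise inequality
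\[
\frac{H_R(t)}{(1-t)^i}\preccurlyeq \frac{H_S(t)}{(1-t)^i}
\]
for some $i$, and Hironaka~\cite{Hironaka} asked whether $i=1$ works. Positive answers are known for special fibers; see \cite{Lech,Herzog91,Herzog94,Richter}. The methods of \cite{IMW,OAI} forget the flat map and prove an estimate for finite free complexes. It is natural to try the same for Hilbert series, and there is an evident candidate for the estimate.

Let $F$ be a complex of finite free $R$-modules in degrees $0,\dots,c$ with $\H(F)\neq0$; we say $F$ has \emph{length} $c$. Write $\hann F$ for the ideal of elements of $R$ that act null-homotopically on $F$. The candidate is
\begin{equation}\tag{$*$}\label{star}
\frac{H_R(t)}{1-t}\preccurlyeq \frac{H_{R/\hann F}(t)}{(1-t)^{c+1}}\,.
\end{equation}
This holds for Koszul complexes, and for all $F$ in degree one. It would imply Roberts' New Intersection Theorem~\cite{Roberts}, the Length Conjecture for cyclic modules, and a positive answer to Lech's question for finite flat maps with trivial residue field extension; see Remark~\ref{r_implies} and Proposition~\ref{p_flat}. In the last two applications $F$ is, up to homotopy, a commutative dg algebra with cyclic zeroth homology.

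The main result is that \eqref{star} fails in degree two by an arbitrarily large factor, and that a multiplicative structure does not help.

\begin{introthm}\label{t_main}
Let $k$ be a field and $\lambda$ a real number. There is a standard graded $k$-algebra $(R,\m)$ with
\[
\m^3=0\quad\text{and}\quad \ell(\m^2)>\lambda\cdot\ell(R/\m^2)
\]
over which the following exist.
\begin{enumerate}
\item A commutative dg $R$-algebra $F$, finite free in degrees $0,\dots,5$, with $F_0=R$ and $\H_0(F)=R/\m^2$.
\item A nonzero minimal complex $G$ of length three with $\m^2\subseteq\hann G$. If $k$ has positive characteristic, there is also one of length two.
\end{enumerate}
\end{introthm}

When $\lambda\ges128$, these complexes also violate every inequality obtained from \eqref{star} by dividing both sides by a power of $1-t$; see Remark~\ref{r_sums}. Tensor powers show that, for longer complexes, Koszul complexes minimize neither Loewy length nor length. This happens over artinian rings, which are strict Cohen-Macaulay.

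\begin{introcor}\label{c_main}
For every field $k$, integer $N\ges1$ and real number $0<\varepsilon<1$, there is an artinian local $k$-algebra $A$ with a nonzero minimal complex $G$ of length $3N$ such that
\[
\lol(A/\hann G)\les N+1\quad\text{and}\quad \ell(A/\hann G)<\varepsilon\,\ell(A)\,,
\]
while every proper ideal $I$ generated by $3N$ elements satisfies
\[
\lol(A/I)=2N+1\quad\text{and}\quad \ell(A/I)>(1-\varepsilon)\,\ell(A)\,.
\]
\end{introcor}

The lengths in Theorem~\ref{t_main}(2) cannot be lowered.

\begin{introthm}\label{t_short}
Let $F$ be a complex of length $c$ over a local ring $(R,\m,k)$, and set $J=\hann F$. If $c\les1$, or if $c=2$ and $k$ has characteristic zero, then
\[
\ell\big((J+\m^j)/\m^j\big)\les c\cdot\ell(R/\m^{j-1})\quad\text{for all }j\ges1\,.
\]
In particular, \eqref{star} holds when $c\les1$.
\end{introthm}

We do not decide Lech's question or the Length Conjecture, and as far as we know \eqref{star} has not been conjectured in print. What Theorem~\ref{t_main} shows is that Lech's question, unlike his conjecture on multiplicities, is not a special case of the corresponding estimate for finite free complexes or dg algebras. Proposition~\ref{p_bounded} identifies a bound that flat algebras satisfy and our examples violate.

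The proof of Theorem~\ref{t_main} is in Section~\ref{s_main}. Null-homotopies of linear forms give Clifford relations, which force a complex to be long; to the best of our knowledge this observation is due to Brochard, Iyengar and Khare~\cite{BIK}. Null-homotopies of quadrics give only sums of such relations. We satisfy them on many copies of the two middle terms of an exterior algebra, and remove the error at the two ends by writing it as a sum of commutators. The middle of an exterior algebra also drives the examples of Iyengar and Walker~\cite{IW}, where the aim is small rank rather than small length. Section~\ref{s_flat} treats flat extensions, and Theorem~\ref{t_short} is proved in Section~\ref{s_short}.

\section{Hilbert series and homotopy annihilators}\label{s_background}

Throughout, $(R,\m,k)$ is a commutative noetherian local ring. We write $\ell$ for length and $\lol$ for Loewy length.

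\begin{chunk}
The \emph{Hilbert series} of $R$ is $H_R(t)=\sum_{j\ges0}\ell(\m^j/\m^{j+1})t^j$. Thus the coefficient of $t^{j-1}$ in $H_R(t)/(1-t)$ is $\ell(R/\m^j)$. The symbol $\preccurlyeq$ denotes coefficientwise inequality of power series; it is preserved on multiplying by $1/(1-t)$.
\end{chunk}

\begin{chunk}\label{c_hann}
The \emph{homotopy annihilator} of a finite free complex $F$ is
\[
\hann F=\{r\in R\mid r\cdot\id_F=d\sigma+\sigma d\text{ for some $R$-linear $\sigma$ of degree }1\}\,.
\]
This ideal annihilates $\H(F)$. It does not change when $F$ is replaced by a shift, by its $R$-dual, or by a homotopy equivalent complex. Every $F$ is homotopy equivalent to a summand that is \emph{minimal}, meaning $d(F)\subseteq\m F$, and a nonzero minimal complex has nonzero homology.

If $F$ resolves a module $M$, then $\hann F=\ann M$. If $F$ is a dg algebra, then $\hann F$ is the kernel of $R\to\H_0(F)$: when $r\cdot1=d(e)$, multiplication by $e$ is a homotopy for $r$. By a \emph{commutative} dg algebra we mean a graded-commutative one in which elements of odd degree square to zero.
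\end{chunk}

\begin{chunk}\label{c_str}
The \emph{supertrace} of a degree zero endomorphism $Z$ of a finite free graded module is $\str Z=\sum_i(-1)^i\operatorname{tr}(Z_i)$. If $D$ and $h$ have degrees $-1$ and $1$, then $\str(Dh+hD)=0$. In particular, $\hann F$ is killed by the integer $\sum_i(-1)^i\rank F_i$.
\end{chunk}

\begin{remark}\label{r_implies}
Evaluating \eqref{star} at a real number $0<t<1$ gives
\begin{equation}\label{e_real}
(1-t)^cH_R(t)\les H_{R/\hann F}(t)\,.
\end{equation}
Comparing poles at $t=1$ yields $\dim R\les c+\dim(R/\hann F)$, which contains the New Intersection Theorem. Now suppose $R$ is Cohen-Macaulay and $F$ is the minimal resolution of a nonzero module $R/I$ of finite length and finite projective dimension. Then $c=\dim R$, and letting $t$ tend to $1$ yields $e(R)\les\ell(R/I)$. This is the Length Conjecture for $R/I$.
\end{remark}

\begin{remark}\label{r_sums}
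Inequality \eqref{e_real} also follows from any version of \eqref{star} in which both sides are divided by a power of $1-t$. For the complexes in Theorem~\ref{t_main} we have $c\les5$. At $t=1/2$ the left side of \eqref{e_real} is then at least $\ell(\m^2)/128$, and the right side is at most $\ell(R/\m^2)$. So \eqref{e_real} fails once $\lambda\ges128$.
\end{remark}

\section{Main result}\label{s_main}

In this section $k$ is any field. Fix an odd integer $\rho\ges3$ and set
\[
n=\rho^2=2m+1\,.
\]
We take $\rho$ large enough that
\begin{equation}\label{e_large}
\binom{n}{m-1}\ges n^3\quad\text{and}\quad\binom nm-\binom n{m-1}\ges n^2\,.
\end{equation}
This is possible because $\binom nm$ grows exponentially and the difference on the right equals $\frac{2}{m+2}\binom nm$.

The first part of the proof is linear algebra.

\begin{chunk}\label{c_frame}
Let $W$ be a finite dimensional graded $k$-vector space. A \emph{frame of width} $w$ on $W$ is a family of endomorphisms $D^\alpha_a$ of degree $-1$, where $1\les\alpha\les w$ and $1\les a\les n$. For fixed $\alpha$, we call $(D^\alpha_1,\dots,D^\alpha_n)$ a \emph{layer}. No relations among these maps are required.

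The \emph{range} of the frame is the vector space of all tuples $Z=(Z_1,\dots,Z_n)$ of the form
\[
Z_a=\sum_{\alpha=1}^w\big(D^\alpha_ah^\alpha+h^\alpha D^\alpha_a\big)\,,
\]
where $h^1,\dots,h^w$ are endomorphisms of $W$ of degree $1$. Taking the union of the layers of two frames adds their widths and their ranges. By \ref{c_str}, every member of a tuple in the range has supertrace zero.

Whenever we select a subspace $X$ of some $W_i$, we also select a complement, and extend maps defined on $X$ by zero. In this way $\End(X)\subseteq\End(W)$.
\end{chunk}

The aim is a frame of width much less than $n$, on a space concentrated in few degrees, whose range contains all tuples of scalars. The next lemma is the key step. It shows that a large space can correct a small neighbor without being disturbed itself.

\begin{lemma}\label{l_commutator}
Let $X\subseteq W_i$ be a subspace, and assume $\dim W_j\ges\rho\dim X$ for $j=i+1$ or for $j=i-1$. There is a frame of width $4\rho$ whose range contains every tuple of trace zero endomorphisms of $X$.
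\end{lemma}

\begin{proof}
Passing to the graded dual of $W$ and transposing all maps interchanges the two cases, so assume $j=i+1$. We may also assume $X\neq0$.

Let $g_1$ be a nilpotent Jordan block on $X$ and $g_2$ its transpose. They generate the algebra $\End(X)$, so their common centralizer is $k\cdot\id_X$. Under the trace form, the orthogonal complement of $\{Ug-gU\mid U\in\End(X)\}$ is the centralizer of $g$. Hence every trace zero endomorphism of $X$ has the form
\[
(Ug_1-g_1U)+(U'g_2-g_2U')\,.
\]
Partition $\{1,\dots,n\}$ into $\rho$ blocks of size $\rho$. It now suffices to find, for each block $P$ and each $g\in\{g_1,g_2\}$, two layers whose range contains all tuples
\[
Z_a=\begin{cases}U_ag-gU_a& a\in P\\ 0& a\notin P\end{cases}
\qquad\text{with }U_a\in\End(X)\,.
\]

Select a subspace of $W_{i+1}$ isomorphic to $X^{\oplus P}$. For $a\in P$ let $\iota_a\colon X\to W_{i+1}$ and $\pi_a\colon W_{i+1}\to X$ be the inclusion and projection of the summand indexed by $a$. Define
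\[
D^1_a=\pi_a\,,\qquad D^2_a=g\pi_a\qquad\text{for }a\in P\,,
\]
and $D^1_a=D^2_a=0$ for $a\notin P$. Given the $U_a$, put
\[
h^1=\sum_{b\in P}\iota_bU_bg\,,\qquad h^2=-\sum_{b\in P}\iota_bU_b\,.
\]
For $a\in P$ we obtain
\begin{align*}
D^1_ah^1+D^2_ah^2&=U_ag-gU_a\,,\\
h^1D^1_a+h^2D^2_a&=\sum_{b\in P}\iota_bU_bg\pi_a-\sum_{b\in P}\iota_bU_bg\pi_a=0\,.\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{l_correct}
Assume $W=W_0\oplus\dots\oplus W_c$ with $c\les3$. For each $i$ let $X_i\subseteq W_i$ be a subspace of dimension at least $n$, with $\dim W_j\ges\rho\dim X_i$ for some $j\in\{i-1,i+1\}$. There is a frame of width $17\rho$ whose range contains every tuple of elements of $\bigoplus_i\End(X_i)$ of supertrace zero.
\end{lemma}

\begin{proof}
For each $0\les i<c$ select a line $L\subseteq X_i$ and a subspace $L^{\oplus n}\subseteq X_{i+1}$, with inclusions $\iota_a$ and projections $\pi_a$. Choose the complements to contain those of $X_i$ and $X_{i+1}$. Consider the layer $D_a=\pi_a$. For scalars $\gamma_1,\dots,\gamma_n$ and $h=\sum_b\gamma_b\iota_b$, the maps $D_ah\in\End(X_i)$ and $hD_a\in\End(X_{i+1})$ both have trace $\gamma_a$.

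Let $Z$ be a tuple as in the statement. Subtracting elements in the ranges of these $c$ layers, in order, we can make the components of each $Z_a$ on $X_0,\dots,X_{c-1}$ have trace zero. The supertrace is still zero, so the component on $X_c$ has trace zero as well. Now apply Lemma~\ref{l_commutator} to each $X_i$. The number of layers used is at most $3+16\rho\les17\rho$, and we pad with zero layers.
\end{proof}

Let $\Lambda$ be the exterior algebra on $k^n$. Let $\theta_a$ be multiplication by the $a$th basis vector and $\del_a$ the dual contraction, so that
\[
\del_a\theta_b+\theta_b\del_a=\delta_{ab}\,.
\]

\begin{proposition}\label{p_frame}
Let $W$ be one of the following graded spaces.
\begin{enumerate}
\item For an integer $0\les\epsilon\les n^2$,
\[
W_0=\Lambda^{m-1}\oplus k^\epsilon,\quad W_1=(\Lambda^m)^{\oplus\rho},\quad W_2=(\Lambda^{m+1})^{\oplus\rho},\quad W_3=\Lambda^{m+2}.
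\]
\item For an integer $p\ges1$,
\[
W_0=\Lambda^{m-1}\otimes k^p,\quad W_1=(\Lambda^m\otimes k^p)^{\oplus\rho},\quad W_2=\Lambda^{m+1}\otimes k^p.
\]
\end{enumerate}
Let $W^{\mathrm{mid}}$ be $W_1\oplus W_2$ in the first case and $W_1$ in the second. There is a frame of width $18\rho$ on $W$ whose range contains every tuple $Z$ of degree zero endomorphisms such that each $Z_a$ has supertrace zero and acts on $W^{\mathrm{mid}}$ as a scalar.
\end{proposition}

\begin{proof}
Consider case (1). For $1\les\alpha\les\rho$, the subspaces $\Lambda^{m-1}\subseteq W_0$ and $W_3$, together with the $\alpha$th summands of $W_1$ and $W_2$, form a copy of $\Lambda^{m-1}\oplus\dots\oplus\Lambda^{m+2}$. Let $D^\alpha_a$ and $\theta^\alpha_a$ act on this copy as the truncations of $\del_a$ and $\theta_a$, and as zero on the remaining summands of $W$.

Suppose $Z_a$ acts on $W^{\mathrm{mid}}$ as $\gamma_a$, and set $h^\alpha=\sum_b\gamma_b\theta_b^\alpha$. Then $D^\alpha_ah^\alpha+h^\alpha D^\alpha_a$ acts as $\gamma_a$ on the $\alpha$th summands of $W_1$ and $W_2$, and as zero on their other summands. Therefore
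\[
Z_a-\sum_{\alpha=1}^\rho\big(D^\alpha_ah^\alpha+h^\alpha D^\alpha_a\big)
\]
lies in $\End(W_0)\oplus\End(W_3)$, and it has supertrace zero.

Apply Lemma~\ref{l_correct} with $X_0=W_0$, $X_3=W_3$, and any $n$-dimensional subspaces $X_1$ and $X_2$. The hypotheses hold by \eqref{e_large}: the spaces $W_1$ and $W_2$ both have dimension $\rho\binom nm$, and every $X_i$ has dimension between $n$ and $\binom nm$. The total width is $\rho+17\rho$.

Case (2) is the same, using copies of $(\Lambda^{m-1}\oplus\Lambda^m\oplus\Lambda^{m+1})\otimes k^p$. Here $X_0=W_0$, $X_2=W_2$, and $\dim X_1=n$. The hypotheses of Lemma~\ref{l_correct} hold because $\dim W_1=\rho\dim W_2\ges\rho\dim W_0$ and $\dim W_2\ges n^3\ges\rho n$.
\end{proof}

We now define the ring and convert frames into homotopies.

\begin{chunk}\label{c_ring}
Set $w=18\rho$. Let $R=k\oplus R_1\oplus R_2$ be the commutative graded algebra in which $R_1$ has basis
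\[
y_{\alpha,a}\,,\ z_{\alpha,i}\qquad(0\les\alpha\les w,\quad 1\les a,i\les n)\,,
\]
the space $R_2$ has basis $\mathcal Q=\{q_{a,i}\mid 1\les a,i\les n\}$, and
\[
y_{\alpha,a}z_{\beta,i}=\delta_{\alpha\beta}\,q_{a,i}\,,\qquad y_{\alpha,a}y_{\beta,b}=0=z_{\alpha,i}z_{\beta,j}\,.
\]
Then $R$ is standard graded with $\m^3=0$, and
\[
\ell(\m^2)=n^2=\rho^2n\,,\qquad \ell(R/\m^2)=1+2(w+1)n\les39\rho n\,.
\]
Thus $\ell(\m^2)/\ell(R/\m^2)\ges\rho/39$. The variables with $\alpha=0$ are reserved for the construction of the dg algebra.

A frame of width $w$ on $W$ makes $R\otimes_kW$ a minimal complex, with differential
\[
d_W=\sum_{\alpha=1}^w\sum_{a=1}^n y_{\alpha,a}\otimes D^\alpha_a\,.
\]
Indeed $d_W^2=0$, since all products of the $y$'s vanish.
\end{chunk}

\begin{lemma}\label{l_homotopy}
Let $W$ carry the frame of Proposition~\ref{p_frame}. Let $\Theta$ be a degree zero endomorphism of the graded $R$-module $R\otimes_kW$ with entries in $\m^2$. Assume $\str\Theta=0$ and that $\Theta$ acts on $R\otimes_kW^{\mathrm{mid}}$ as an element of $\m^2$. Then
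\[
\Theta=d_W\sigma+\sigma d_W
\]
for a map $\sigma$ whose entries are $k$-linear combinations of the $z_{\alpha,i}$ with $\alpha\ges1$.
\end{lemma}

\begin{proof}
Write $\Theta=\sum_{a,i}q_{a,i}\otimes Z_{a,i}$. The $q_{a,i}$ are linearly independent, so each $Z_{a,i}$ has supertrace zero and acts on $W^{\mathrm{mid}}$ as a scalar. For each $i$, Proposition~\ref{p_frame} provides maps $h^\alpha_i$ with
\[
Z_{a,i}=\sum_{\alpha=1}^w\big(D^\alpha_ah_i^\alpha+h_i^\alpha D^\alpha_a\big)\quad\text{for all }a\,.
\]
Set $\sigma=\sum_{\alpha=1}^w\sum_iz_{\alpha,i}\otimes h^\alpha_i$. The multiplication table of $R$ gives
\[
d_W\sigma+\sigma d_W=\sum_{a,i}q_{a,i}\otimes\sum_{\alpha=1}^w\big(D^\alpha_ah_i^\alpha+h_i^\alpha D^\alpha_a\big)=\Theta\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_main}]
Choose $\rho>39\lambda$ satisfying \eqref{e_large}, and let $R$ be as in \ref{c_ring}.

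(2) Take $W$ from Proposition~\ref{p_frame}(1) with $\epsilon=0$, and set $G=R\otimes_kW$. Since $n=2m+1$, we have $\dim W_0=\dim W_3$ and $\dim W_1=\dim W_2$. So $\str(q\cdot\id_G)=0$ for all $q\in\m^2$, and Lemma~\ref{l_homotopy} gives $\m^2\subseteq\hann G$. If $k$ has characteristic $p>0$, take $W$ from Proposition~\ref{p_frame}(2) instead. All its components have dimension divisible by $p$, so the same argument applies.

(1) Take $W$ from Proposition~\ref{p_frame}(1) with $\epsilon=n^2-1$. Set
\[
F_0=R\,,\qquad F_1=\bigoplus_{q\in\mathcal Q}Re_q\,,\qquad F_{i+2}=R\otimes_kW_i\quad(0\les i\les3)\,.
\]
The choice of $\epsilon$ makes $\sum_i(-1)^i\rank F_i=0$. By \eqref{e_large}, a basis of $W_0$ has at least $n^3$ elements. Label $n^3$ of them $f_{a,q}$, with $1\les a\les n$ and $q\in\mathcal Q$. Define
\[
d(e_q)=q\,,\qquad d(f_{a,q})=y_{0,a}e_q\,,
\]
let $d$ vanish on the other basis elements of $W_0$, and let $d=d_W$ on $F_{\ges3}$. Then $d^2=0$, because $\m^3=0$ and products of the $y$'s vanish. Moreover $\H_0(F)=R/\m^2$.

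It remains to define the product. For $q=q_{b,i}$ and $q'=q_{b',i'}$ set
\[
e_qe_{q'}=z_{0,i}f_{b,q'}-z_{0,i'}f_{b',q}\,.
\]
This pairing is alternating, and
\begin{equation}\label{e_leibniz}
d(e_qe_{q'})=qe_{q'}-q'e_q\,.
\end{equation}
Let $\tau_q\colon F\to F$ be left multiplication by $e_q$ on $F_0\oplus F_1$, and zero on $F_{\ges2}$. Consider
\[
\Theta_q=q\cdot\id_F-(d\tau_q+\tau_qd)\,.
\]
It vanishes on $F_0$, and it vanishes on $F_1$ by \eqref{e_leibniz}. On $F_2$ it has entries in $\m^2$, and on $F_{\ges3}$ it is multiplication by $q$. Its supertrace is zero by \ref{c_str} and the choice of $\epsilon$. So Lemma~\ref{l_homotopy} applies to the restriction of $\Theta_q$ to $F_{\ges2}=R\otimes_kW$. It gives a map $\sigma_q$ on $F_{\ges2}$, which we extend by zero on $F_0\oplus F_1$. Then $\Theta_q=d\sigma_q+\sigma_qd$ on all of $F$, that is,
\begin{equation}\label{e_homotopy}
d(\tau_q+\sigma_q)+(\tau_q+\sigma_q)d=q\cdot\id_F\,.
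\end{equation}

For homogeneous $f,f'\in F_{\ges2}$ define
\[
e_qf=\sigma_q(f)\,,\qquad fe_q=(-1)^{|f|}e_qf\,,\qquad ff'=0\,,
\]
and extend $R$-bilinearly, with unit $1\in F_0$. This product is graded-commutative, and elements of odd degree square to zero. A product of two elements of positive degree lies in $\m'F$, where $\m'$ is the ideal generated by the $z$'s. As $(\m')^2=0$, every product of three elements of positive degree vanishes, so the product is associative.

The Leibniz rule for a product $e_qf$ is \eqref{e_homotopy}, and for $fe_q$ it follows by commutativity. For $f,f'\in F_{\ges2}$ it suffices to show $d(f)f'=0$. This is clear if $|f|\ges3$. If $|f|=2$, then $d(f)$ lies in $\sum_ay_{0,a}F_1$, while $F_1f'$ lies in $\sum_{\alpha\ges1,\,i}z_{\alpha,i}F$. Since $y_{0,a}z_{\alpha,i}=0$ for $\alpha\ges1$, again $d(f)f'=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c_main}]
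Choose $\lambda>1/\varepsilon$ with $3N\big((1+1/\lambda)^N-1\big)<\varepsilon$. Let $R$ be the ring from Theorem~\ref{t_main}, and put $s=\ell(\m^2)$. Let $(A,\n)$ be the tensor product over $k$ of $N$ copies of $R$, and let $G$ be the tensor product over $k$ of $N$ copies of the complex of length three. Then $\hann G$ contains the square of the maximal ideal of each factor. It therefore contains $\n^{N+1}$, and
\[
\ell(A/\hann G)\les\ell(R/\m^2)^N<\lambda^{-N}s^N<\varepsilon\,\ell(A)\,.
\]

On the other hand, $\n^{2N+1}=0$ and $\ell(\n^{2N})=s^N$. Every $x\in\n$ is killed by $\n^{2N}$, so
\[
\ell(xA)\les\ell(A)-s^N\les\big((1+1/\lambda)^N-1\big)s^N\,.
\]
A proper ideal $I$ generated by $3N$ elements thus has $\ell(I)<\varepsilon s^N$. Hence $I$ does not contain $\n^{2N}$, and $\ell(A/I)>(1-\varepsilon)\ell(A)$.
\end{proof}

\section{Hilbert functions along flat extensions}\label{s_flat}

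This section makes precise the link between \eqref{star} and the questions of Lech and Hironaka.

\begin{chunk}
Call a local ring $(S,\n)$ a \emph{$c$-generated extension} of $R$ if it is an $R$-algebra that is finite and free as an $R$-module and is generated as an algebra by elements $x_1,\dots,x_c\in\n$. The Koszul complex $\Kos^S(x)$ is then a commutative dg $R$-algebra, finite free in degrees $0,\dots,c$. Its zeroth homology is $R/J$, where $J=R\cap(x)S$, and by \ref{c_hann} its homotopy annihilator over $R$ is $J$.
\end{chunk}

\begin{proposition}\label{p_flat}
Fix an integer $c\ges1$. Each of the following statements, asserted for all $c$-generated extensions $R\to S$ of local rings, implies the next.
\begin{enumerate}
\item $H_R(t)/(1-t)\preccurlyeq H_S(t)/(1-t)$.
\item The $R$-complex $\Kos^S(x)$ satisfies \eqref{star}.
\item $H_R(t)/(1-t)^{c+1}\preccurlyeq H_S(t)/(1-t)^{c+1}$.
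\end{enumerate}
\end{proposition}

\begin{proof}
Assume (1). For $N\ges1$, the ring $S'=S[u_1,\dots,u_c]/(u_i^N-x_i)$ is a $c$-generated extension of $R$, with maximal ideal $\n'=(\m,u)S'$. We have
\[
S'/(\n')^N\cong (R/J)[u]/(\m,u)^N\,,
\]
so $H_{S'}(t)\equiv H_{R/J}(t)/(1-t)^c$ modulo $t^N$. Applying (1) to $R\to S'$ for all $N$ gives (2).

Assume (2). Set $R'=R[u_1,\dots,u_c]_{(\m,u)}$ and $S'=S\otimes_RR'$. Then $S'$ is a $c$-generated extension of $R'$ with generators $x_i-u_i$, and $S'/(x-u)\cong S$. Since $H_{R'}(t)=H_R(t)/(1-t)^c$, inequality \eqref{star} for $\Kos^{S'}(x-u)$ is (3).
\end{proof}

So \eqref{star} for this class of dg algebras lies between Hironaka's question and Lech's. Within the class, unbounded failure is impossible. In fact a flat module is enough.

\begin{proposition}\label{p_bounded}
Let $R$ be an artinian local $k$-algebra with residue field $k$ and $\m^j=0$. Let $x_1,\dots,x_c$ be commuting nilpotent endomorphisms of a nonzero finite free $R$-module $M$, and set $S=R[x]\subseteq\End_R(M)$. Then
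\[
\ell(R)\les j^c\cdot\ell(S/(x)S)\,.
\]
\end{proposition}

\begin{proof}
Let $Q=k[X_1,\dots,X_c]$ act on $M$ through the $x_i$. Set $I=\ann_Q(M/\m M)$ and $N=\dim_kQ/I$, so that $0<N<\infty$.

Choose $N$ elements of $Q$ lifting a basis of $Q/I$. Their images in $\End_R(M)$ are linearly independent modulo $\m$, so they are part of an $R$-basis. Thus $\ell(S)\ges N\ell(R)$.

Since $IM\subseteq\m M$, we have $I^jM=0$. So $S$ is a $Q/I^j$-module, and by Nakayama's lemma it is generated by $\ell(S/(x)S)$ elements. Fix a monomial order. The initial ideal of $I^j$ contains the $j$th powers of the monomials in the initial ideal of $I$, and these generate an ideal of colength $j^cN$. Therefore $\ell(S)\les j^cN\cdot\ell(S/(x)S)$. Combining the two bounds on $\ell(S)$ gives the claim.
\end{proof}

\begin{remark}
Let $R$ be the ring in Theorem~\ref{t_main}. By Proposition~\ref{p_bounded}, a $c$-generated extension $S$ of $R$ with $\m^2\subseteq(x)S$ has $3^c>\lambda$. In particular, for $\lambda\ges3^5$ the dg algebra in Theorem~\ref{t_main}(1) is not homotopy equivalent to the Koszul complex of any $5$-generated extension.
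\end{remark}

\section{Bounds for short complexes}\label{s_short}

We finish with the cases in which Koszul complexes do behave as expected. The first argument is the usual count of generators and relations, as in the Golod--Shafarevich inequality.

\begin{lemma}\label{l_gs}
Let $F$ be a minimal complex in nonnegative degrees, with $\beta_i=\rank F_i$ and $\beta_0\neq0$. Set $J=\hann F$. For all $j\ges1$,
\[
\ell\big((J+\m^j)/\m^j\big)\les\frac{\beta_1}{\beta_0}\,\ell(R/\m^{j-1})\,.
\]
\end{lemma}

\begin{proof}
Set $M=\H_0(F)$. By minimality there is an exact sequence
\[
(R/\m^{j-1})^{\beta_1}\to(R/\m^j)^{\beta_0}\to M/\m^jM\to0\,.
\]
As $M$ is an $R/J$-module with $\beta_0$ generators, we obtain
\[
\beta_0\,\ell(R/\m^j)-\beta_1\,\ell(R/\m^{j-1})\les\ell(M/\m^jM)\les\beta_0\,\ell\big(R/(J+\m^j)\big)\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_short}]
By \ref{c_hann} we may assume $F$ is minimal and nonzero, and we may replace it by its shifted dual. We may also assume $J\neq0$, which rules out $c=0$.

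If $c=1$, arrange that $\beta_0\ges\beta_1$ and apply Lemma~\ref{l_gs}. The resulting inequality reads $H_R(t)\preccurlyeq H_{R/J}(t)/(1-t)$, which implies \eqref{star}.

If $c=2$ and $k$ has characteristic zero, then every nonzero integer is a unit in $R$. Since $J\neq0$, it follows from \ref{c_str} that $\beta_1=\beta_0+\beta_2$. Arrange that $\beta_0\ges\beta_2$. Then $\beta_0\neq0$ and $\beta_1\les2\beta_0$, so Lemma~\ref{l_gs} applies.
\end{proof}

\begin{remark}
Applying the case $c=1$ repeatedly shows that $H_R(t)\preccurlyeq H_{R/(x)}(t)/(1-t)^c$ for any $x_1,\dots,x_c\in\m$. Hence Koszul complexes satisfy \eqref{star}.
\end{remark}

Finally, degree two is the first degree in which \eqref{star} can fail. We include the short argument, for which see also \cite{BIK}.

\begin{proposition}
If $F$ has length $c$ and $J=\hann F$, then $\ell\big((J+\m^2)/\m^2\big)\les c$.
\end{proposition}

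\begin{proof}
We may assume $F$ is minimal with $F_0\neq0$. Let $x_1,\dots,x_r$ be minimal generators of $\m$ with $x_1,\dots,x_e\in J$. Write $d=\sum_ax_aD_a$, and let $h_b$ be a homotopy for $x_b$. Comparing coefficients modulo $\m^2$ gives
\[
D_ah_b+h_bD_a=\delta_{ab}\quad\text{on }F\otimes_Rk\,,\quad\text{for }1\les a,b\les e\,.
\]
Let $v$ be a nonzero element of $F_0\otimes_Rk$. Then $D_av=0$ for all $a$, so
\[
D_a(h_ah_{a-1}\cdots h_1v)=h_{a-1}\cdots h_1v\quad\text{for }1\les a\les e\,.
\]
By induction $h_e\cdots h_1v\neq0$. This element has degree $e$, and hence $e\les c$.
\end{proof}

In the language of \ref{c_frame}, the last proof shows that if the range of a frame of width one contains all tuples of scalars, then the underlying space has length at least $n$. Proposition~\ref{p_frame} shows that width $18\sqrt n$ brings the length down to three.

The complexes in Theorem~\ref{t_main} are not resolutions. This leaves open the following question. A positive answer would give Proposition~\ref{p_flat}(3), since the Koszul complex used in its proof is acyclic.

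\begin{question}
Does \eqref{star} hold when $F$ is a finite free resolution of a cyclic module?
\end{question}

\end{document}
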